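\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}

\title{Rayleigh functions as bounds for hard edge moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maltsev and Simm proved that the rescaled inverse moments of the Laguerre ensemble converge to the even values of the Bessel zeta function when the dimension $N$ and the inverse temperature $\beta$ both tend to infinity. We give a short, elementary proof. One integration by parts and an induction show that, already for finite $N$ and $\beta$, each moment lies between two explicit bounds given by Rayleigh functions. The bounds have a common limit, which proves the theorem and gives the optimal error term $O(1/N+1/\beta)$.
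\end{abstract}

\section{Introduction and main results}
Inverse moments of random matrices describe delay times in chaotic scattering \cite{MS11}, and they can also be viewed as special values of an averaged spectral zeta function \cite{CMOS19}. Maltsev and Simm \cite{MS26} recently found a regime in which they converge to the values of a classical zeta function. The purpose of this paper is to give a simpler proof of that result.

Let $\beta>0$ and $\alpha>-1$. The \textit{Laguerre ensemble} is the probability measure on $(0,\infty)^N$ whose density is a constant multiple of
\begin{equation}\label{weight}
w(\lambda)=\prod_{j=1}^{N}\lambda_j^{\alpha}e^{-\lambda_j}\prod_{1\le i<j\le N}|\lambda_j-\lambda_i|^{\beta}.
\end{equation}
For an integer $k\ge1$, its inverse moment of order $k$ is
\begin{equation}\label{moments}
\mathcal{M}^{(\beta)}_N(-k,\alpha)=\E\Bigg(\sum_{j=1}^{N}\lambda_j^{-k}\Bigg),
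\end{equation}
which is finite exactly when $\alpha>k-1$. For $\nu>-1$, let $j_{\nu,1}<j_{\nu,2}<\ldots$ be the positive zeros of the Bessel function $J_\nu$. The \textit{Rayleigh functions} are the even values of the Bessel zeta function,
\begin{equation}\label{rayleigh}
\zeta_\nu(2k)=\sum_{n=1}^{\infty}j_{\nu,n}^{-2k}.
\end{equation}
The two families are related by the following low temperature limit at the hard edge.

\begin{theorem}[Theorem 1.8 in \cite{MS26}]\label{thm:limit}
Fix $\nu>-1$ and an integer $k\ge1$. If $\beta_N\to\infty$ as $N\to\infty$, at any rate, then
\begin{equation}\label{limit}
\lim_{N\to\infty}\left(\frac{\beta_N}{8N}\right)^{k}\mathcal{M}^{(\beta_N)}_N\left(-k,\frac{\beta_N}{2}(\nu+1)\right)=\zeta_\nu(2k).
\end{equation}
\end{theorem}

The proof in \cite{MS26} has three stages. First, a formula of Fyodorov and Le Doussal \cite{FD16} writes \eqref{moments} as a sum over partitions, and the asymptotics of its terms show that the limits in $\beta$ and $N$ can be taken one after the other. Next, the limit in $\beta$ is expressed through zeros of Laguerre polynomials, using the bidiagonal model of Dumitriu and Edelman \cite{DE05}. Finally, the limit in $N$ follows from asymptotics and uniform bounds for those zeros. The same paper also evaluates hard edge Mellin transforms for $\beta\in\{1,2,4\}$. Those results are independent of Theorem \ref{thm:limit} and are not considered here.

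\subsection{Main result for finite \texorpdfstring{$N$ and $\beta$}{N and beta}}
We deduce Theorem \ref{thm:limit} from an inequality that holds whenever the moment is finite. It is proved directly from \eqref{weight} and uses none of the three stages above.

\begin{theorem}[Rayleigh bounds for the inverse moments]\label{thm:bounds}
Let $N,k\ge1$ be integers, let $\beta>0$, and suppose that $\alpha=\frac{\beta}{2}(\nu+1)>k-1$. Put $\mu=\nu-\frac{2(k-1)}{\beta}$, so that $-1<\mu\le\nu$. Then
\begin{equation}\label{bounds}
\zeta_\nu(2k)\le\left(\frac{\beta}{8N}\right)^{k}\mathcal{M}^{(\beta)}_N(-k,\alpha)\le\left(1+\frac{\mu+1}{N}\right)^{k-1}\zeta_\mu(2k).
\end{equation}
\end{theorem}
\begin{proof}
This is proved, together with Theorem \ref{thm:limit}, in Section \ref{se:induction}.
\end{proof}

For $k=1$ the two bounds coincide and give $\mathcal{M}^{(\beta)}_N(-1,\alpha)=N/\alpha$. For general $k$ they show that the error in \eqref{limit} is $O(1/N+1/\beta_N)$. Both terms are needed, since the exact second moment listed in \cite[Section 3]{MS26} can be written as
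\[
\left(\frac{\beta}{8N}\right)^{2}\mathcal{M}^{(\beta)}_N(-2,\alpha)=\zeta_\nu(4)\left(1+\frac{\nu+1}{N}\right)\left(1-\frac{2}{\beta(\nu+1)}\right)^{-1}.
\]

Our two tools are classical. One is Kishore's quadratic recurrence for the Rayleigh functions \cite{K63}. The other is Aomoto's method of integration by parts \cite{A87}, which Forrester, Rahman and Witte \cite[Section 3.1]{FRW17} used to derive the loop equations of the Laguerre ensemble. Identity \eqref{loop} below is a version of those equations for inverse powers. Closest in spirit to our argument is Forrester's observation \cite[Section 3.1]{F22} that, as $\beta\to\infty$ with $N$ fixed, the first loop equation becomes a Riccati equation solved in terms of Laguerre polynomials. What we add is a positivity argument: for inverse powers, the term of order $1/\beta$ in the loop equations has a fixed sign and can be absorbed by shifting $\nu$ to $\mu$, uniformly in $N$.

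\section{Overview of approach and proofs}
Fix parameters as in Theorem \ref{thm:bounds}. We work with the rescaled inverse eigenvalues and their power sums,
\begin{equation}
y_j=\frac{\beta}{8N\lambda_j},\qquad p_r=\sum_{j=1}^{N}y_j^{r}.
\end{equation}
Thus $p_0=N$, and the middle term of \eqref{bounds} is $\E(p_k)$. Every polynomial in $y_1,\ldots,y_N$ of degree at most $k$ is integrable, because $\alpha-k>-1$.

Kishore's recurrence \cite{K63} states that, for every $\nu>-1$,
\begin{equation}\label{kishore}
(\nu+1)\zeta_\nu(2)=\frac14,\qquad(\nu+r)\zeta_\nu(2r)=\sum_{m=1}^{r-1}\zeta_\nu(2m)\zeta_\nu(2r-2m),\quad r\ge2.
\end{equation}
Its short derivation is recalled in Section \ref{se:kishore}. The idea is that the power sums satisfy nearly the same recurrence under the expectation, with the right-hand side replaced by
\begin{equation}
Q_r=\frac{p_{r-1}}{4N}+\sum_{m=1}^{r-1}p_mp_{r-m},\qquad r\ge1.
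\end{equation}

\subsection{Proof of Theorems \ref{thm:limit} and \ref{thm:bounds}}\label{se:induction}
Let $\mathcal{P}_d$ be the set of polynomials in $y_1,\ldots,y_N$ with non-negative coefficients and total degree at most $d$.

\begin{lemma}\label{lem:loop}
For $1\le r\le k$ and $F\in\mathcal{P}_{k-r}$, we have
\begin{equation}\label{loopineq}
(\mu+r)\,\E(p_rF)\le\E(Q_rF)\le(\nu+r)\,\E(p_rF).
\end{equation}
\end{lemma}

The lemma is proved in Section \ref{se:parts}. We first derive the two theorems from it.

\begin{proof}[Proof of Theorem \ref{thm:bounds}]
Set $c=1+\frac{\mu+1}{N}$, $a_r=\zeta_\nu(2r)$ and $b_r=c^{r-1}\zeta_\mu(2r)$. We show by induction on $r=1,\ldots,k$ that
\begin{equation}\label{claim}
a_r\,\E(F)\le\E(p_rF)\le b_r\,\E(F)\qquad\text{for all }F\in\mathcal{P}_{k-r}.
\end{equation}
The theorem is the case $r=k$, $F=1$.

For $r=1$ we have $Q_1=\frac14$, $a_1=\frac{1}{4(\nu+1)}$ and $b_1=\frac{1}{4(\mu+1)}$, so \eqref{claim} is the same as \eqref{loopineq}.

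Let $r\ge2$ and $F\in\mathcal{P}_{k-r}$. For $1\le m\le r-1$ we have $p_{r-m}F\in\mathcal{P}_{k-m}$. We can therefore apply the induction hypothesis twice, removing first $p_m$ and then $p_{r-m}$, to get
\[
a_ma_{r-m}\,\E(F)\le\E(p_mp_{r-m}F)\le b_mb_{r-m}\,\E(F).
\]
The hypothesis and the identity $\frac{1}{4N}=(c-1)b_1$ also give
\[
0\le\frac{1}{4N}\E(p_{r-1}F)\le(c-1)\,b_1b_{r-1}\,\E(F)\le(c-1)\sum_{m=1}^{r-1}b_mb_{r-m}\,\E(F).
\]
Adding these inequalities yields
\[
\sum_{m=1}^{r-1}a_ma_{r-m}\,\E(F)\le\E(Q_rF)\le c\sum_{m=1}^{r-1}b_mb_{r-m}\,\E(F).
\]
By \eqref{kishore}, the left-hand side equals $(\nu+r)a_r\E(F)$ and the right-hand side equals $(\mu+r)b_r\E(F)$. Comparing with \eqref{loopineq}, and dividing by $\nu+r>0$ and $\mu+r>0$ respectively, we obtain \eqref{claim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
For large $N$ we have $\frac{\beta_N}{2}(\nu+1)>k-1$, so \eqref{bounds} holds with $\mu=\nu-2(k-1)/\beta_N$. By \eqref{kishore}, $\zeta_\mu(2k)$ is a rational function of $\mu$ with no poles in $(-1,\infty)$. The upper bound in \eqref{bounds} is therefore $\zeta_\nu(2k)+O(1/N+1/\beta_N)$, while the lower bound is $\zeta_\nu(2k)$.
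\end{proof}

\begin{remark}
The convergence also holds without averaging. Taking $k=2r$ and applying \eqref{claim} twice gives $a_r^2\le\E(p_r^2)\le b_r^2$. Since $\E(p_r)\ge a_r$, it follows that $\E\big((p_r-a_r)^2\big)\le b_r^2-a_r^2$. Hence $p_r\to\zeta_\nu(2r)$ in mean square in the regime of Theorem \ref{thm:limit}.
\end{remark}

\subsection{Integration by parts}\label{se:parts}
\begin{proof}[Proof of Lemma \ref{lem:loop}]
Let
\[
D_j=\frac{1}{4N}\frac{\partial}{\partial\lambda_j}=-\frac{2}{\beta}\,y_j^2\frac{\partial}{\partial y_j}.
\]
Since $\alpha=\frac\beta2(\nu+1)$, differentiating \eqref{weight} at a point with distinct coordinates gives
\begin{equation}\label{logder}
\frac{D_jw}{w}=(\nu+1)y_j-\frac{1}{4N}-2\sum_{i:\,i\ne j}\frac{y_iy_j}{y_j-y_i}.
\end{equation}
Multiply by $y_j^{r-1}$ and sum over $j$. Symmetrizing the resulting sum over ordered pairs $(i,j)$, we find
\[
2\sum_{i\ne j}\frac{y_iy_j^{r}}{y_j-y_i}=\sum_{i\ne j}y_iy_j\,\frac{y_j^{r-1}-y_i^{r-1}}{y_j-y_i}=\sum_{m=1}^{r-1}\left(p_mp_{r-m}-p_r\right),
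\]
and therefore
\begin{equation}\label{algebra}
\sum_{j=1}^{N}y_j^{r-1}\frac{D_jw}{w}=(\nu+r)p_r-Q_r.
\end{equation}

Put $G_j=y_j^{r-1}F\in\mathcal{P}_{k-1}$. We claim that $\int D_j(G_jw)\,d\lambda=0$, where the integral is over $(0,\infty)^N$. Indeed, $G_jw$ is a finite linear combination of functions
\[
\prod_{i=1}^{N}\lambda_i^{\gamma_i}e^{-\lambda_i}\prod_{i<l}|\lambda_l-\lambda_i|^{\beta},\qquad\gamma_i\ge\alpha-k+1>0.
\]
Each of these is continuous in $\lambda_j$, is smooth away from finitely many points, and vanishes at $\lambda_j=0$ and as $\lambda_j\to\infty$. In each term of its derivative at most one exponent is lowered by $1$. That exponent stays above $-1$, so the term is integrable. The claim now follows by integrating in $\lambda_j$ first.

Summing the claim over $j$ and using \eqref{algebra}, we obtain
\begin{equation}\label{loop}
(\nu+r)\,\E(p_rF)-\E(Q_rF)=\frac{2}{\beta}\sum_{j=1}^{N}\E\left(y_j^2\frac{\partial G_j}{\partial y_j}\right).
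\end{equation}
The operator $y_j\,\partial/\partial y_j$ multiplies each monomial of $G_j$ by an integer between $0$ and $k-1$. As the coefficients of $G_j$ are non-negative, this gives
\[
0\le y_j^2\frac{\partial G_j}{\partial y_j}\le(k-1)\,y_jG_j=(k-1)\,y_j^{r}F.
\]
Hence the right-hand side of \eqref{loop} lies between $0$ and $\frac{2(k-1)}{\beta}\E(p_rF)=(\nu-\mu)\E(p_rF)$, which is \eqref{loopineq}.
\end{proof}

\subsection{Kishore's recurrence}\label{se:kishore}
For completeness we prove \eqref{kishore}, following the Riccati equation method of Gupta and Muldoon \cite{GM00}. For $\nu>-1$, the power series and the product formula for $J_\nu$ \cite[Sections 3.1 and 15.41]{W44} read
\[
f(z):=2^{\nu}\Gamma(\nu+1)z^{-\nu/2}J_\nu(\sqrt z)=\sum_{m=0}^{\infty}\frac{(-z/4)^m}{m!\,(\nu+1)\cdots(\nu+m)}=\prod_{n=1}^{\infty}\left(1-\frac{z}{j_{\nu,n}^2}\right).
\]
The series shows that $zf''+(\nu+1)f'+\frac14f=0$, so $g=-f'/f$ satisfies
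\[
zg'+(\nu+1)g=\tfrac14+zg^2.
\]
The product shows that $g(z)=\sum_{r\ge1}\zeta_\nu(2r)z^{r-1}$ for $|z|<j_{\nu,1}^2$. Comparing the coefficients of $z^{r-1}$ gives \eqref{kishore}.

\end{document}
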